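# The Briggs–Wells filling area bound by packing crescents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briggs and Wells proved that every compact Riemannian surface that isometrically fills the circle of length $2\pi$ has area at least $\frac{\sqrt3}{4}\pi^2$. We give a one-page proof, with a better constant, from a parity count, the triangle inequality and the area of a plane crescent. The same parity count also gives their discrete theorem.

## 1. Introduction

Let $M$ be a compact Riemannian surface with distance $d$. It *isometrically fills* the circle of length $2\pi$ if $\partial M$ is such a circle and the distance in $M$ between any two boundary points equals their distance along $\partial M$. Gromov [7] conjectured that orientable isometric fillings have area at least $2\pi$, and proved this for discs. Genus one was settled in [1].

We prove the following. Since $c>\sqrt3$, it contains the main theorem of Briggs and Wells [3, Theorem 1.2].

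**Theorem 1.** *Let $M$ be a compact Riemannian surface, orientable or not, that isometrically fills the circle of length $2\pi$. Then*
$$\operatorname{Area}(M)\ \ge\ \frac{c}{4}\,\pi^2\approx 4.72,\qquad\text{where } c=\frac\pi3+\frac{\sqrt3}{2}=1.913\ldots$$

### Previous results

- Briggs and Wells [3] obtained $\frac{\sqrt3}{4}\pi^2\approx4.27$. They prove a discrete bound using a Sperner-type lemma and Menger's theorem. They transfer it to $M$ using Euler's formula, piecewise flat approximation, Dirichlet's approximation theorem and a construction of almost equilateral triangulations.
- Züst [11] had obtained $\pi^2/2\approx4.93$ for orientable fillings by a projection argument.
- Chen, Li and Zhong [5] obtained $14\zeta(3)/\pi\approx5.36$ for all fillings, using Fourier coefficients of distance functions.
- Züst [12] obtained $11\pi^2/20\approx5.43$ for all fillings, using calibrations. He also reports linear programming bounds above $5.5$. These are the best constants I know of.

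The simplest earlier proof I know is the two-function case of [12], an instance of Besicovitch's argument [2]. The distances from two boundary points $\pi/2$ apart map $\partial M$ onto the boundary of a square of area $\pi^2/2$. Homology mod 2 shows that the image of $M$ covers the square. Rademacher's theorem gives a Jacobian almost everywhere, which is at most $1$, and the area formula for Lipschitz maps finishes the proof (see [5, Lemma 3.4]). That proof is short to state, but it delegates the passage from distances to area to geometric measure theory.

### What is new

The contribution is the proof; the constant is smaller than those of [5, 12]. We pass from distances to area by exhibiting finitely many disjoint crescents in $M$ and adding their areas. This replaces Rademacher's theorem and the area formula in the proof just described. It also replaces everything in [3] except a parity count. No distance function is differentiated or smoothed, and no homology is used.

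We need only two basic facts about $M$: it can be triangulated by arbitrarily small triangles, of any shape, and it is nearly Euclidean at small scales.

The parity count is Sperner's [10], and Step 1 below is a variant of Besicovitch's covering statement. Counting preimages of grid points is a known way to get area bounds up to a constant factor (see, for example, [9]). Here, however, disjoint balls about such points give only $\pi^3/8\approx3.88$, which is too weak. The new idea is to let consecutive balls overlap and keep the crescents.

## 2. Proof of Theorem 1

A *triangulation* is a finite two-dimensional simplicial complex in which each edge lies in either one triangle (a *boundary edge*) or two.

**Lemma 2 (Sperner).** *Colour the vertices of a triangulation red, blue and green. If exactly one boundary edge is red–blue, then some triangle has all three colours.*

*Proof.* Add up the numbers of red–blue sides of all triangles. Interior edges are counted twice, so the total is odd. A triangle that lacks a colour contributes $0$ or $2$. ∎

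Discard any components of $M$ that do not contain $\partial M$. Parametrize $\partial M$ by arclength as $\gamma(\theta)$, $-\pi\le\theta\le\pi$, and put $f(x)=d(\gamma(0),x)$. By hypothesis,
$$f(\gamma(\theta))=|\theta|,\qquad d(\gamma(t),\gamma(-t))=w(t):=2\min(t,\pi-t)\quad(0<t<\pi).$$
The region $\Delta=\{(t,s):0<t<\pi,\ 0<s\le w(t)\}$ is a triangle of area $\pi^2/2$.

**Step 1: for each $(t,s)\in\Delta$ there is a point $z=z(t,s)$ with $f(z)=t$ and $d(\gamma(t),z)=s$.**

Triangulate $M$ finely, subdividing so that $\gamma(0)$ and $\gamma(\pm t)$ are vertices. Colour a vertex $v$ red if $f(v)<t$. Colour each remaining vertex blue if $d(\gamma(t),v)<s$, and green otherwise.

The red boundary vertices are those with $|\theta|<t$, while $\gamma(t)$ is blue and $\gamma(-t)$ is green. So exactly one boundary edge is red–blue, and some triangle has all three colours. As the mesh tends to $0$, these triangles accumulate at a point $z$. Being a limit of vertices of each colour, $z$ satisfies both equations.

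**Step 2: packing crescents.**

Let $r>0$ be small, and let $B(t,s)$ be the open ball of radius $r$ about $z(t,s)$. Consider the grid points
$$(t,s)\in\Delta\cap(2r\mathbb Z\times r\mathbb Z)\quad\text{with}\quad 2r\le s\le w(t)-2r. \tag{1}$$
Each grid cell has area $2r^2$, so there are $(1+o(1))\,\pi^2/(4r^2)$ such points as $r\to0$. To each of them assign the crescent
$$C(t,s)=B(t,s)\setminus B(t,s-r).$$

*The crescents are disjoint.* By the triangle inequality,
$$d\big(z(t,s),z(t',s')\big)\ge|t-t'|,\qquad d\big(z(t,s),z(t,s')\big)\ge|s-s'|. \tag{2}$$
So the balls of two distinct grid points can meet only if $t=t'$ and $|s-s'|=r$. In that case one ball has been removed from the other.

*The balls miss $\partial M$.* If $\gamma(\theta)\in B(t,s)$, then $\big||\theta|-t\big|<r$. Hence $z(t,s)$ is at distance less than $2r$ from $\gamma(t)$ or from $\gamma(-t)$. But these two distances are at least $s$ and $w(t)-s$, which contradicts (1).

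*Each crescent has area at least $(c-o(1))r^2$.* In the plane, two discs of radius $r$ with centres $r$ apart overlap in area $(\frac{2\pi}3-\frac{\sqrt3}2)r^2$. The overlap is smaller if the centres are farther apart. So removing one disc from the other leaves area at least $cr^2$. By (2), our two centres are at least $r$ apart. Since $M$ is nearly Euclidean at small scales and $B(t,s)$ misses $\partial M$, the same bound holds for $C(t,s)$ up to a uniform error $o(r^2)$, made explicit below.

Adding the areas gives
$$\operatorname{Area}(M)\ \ge\ (1+o(1))\frac{\pi^2}{4r^2}\cdot(c-o(1))\,r^2\ \longrightarrow\ \frac c4\,\pi^2. \qquad ∎$$

*The error term.* Fix $\lambda>1$. Cover $M$ by finitely many charts in which Riemannian and Euclidean lengths differ by a factor of at most $\lambda$. For small $r$, every ball of radius $3r$ lies in one chart. Use such a chart about $z=z(t,s)$, and put $z'=z(t,s-r)$.

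As $B(t,s)$ misses $\partial M$, it contains the Euclidean disc of radius $r/\lambda$ about $z$. By (2), $z'$ is outside this disc. If $B(t,s-r)$ meets $B(t,s)$ at all, it lies in the same chart, inside the Euclidean disc of radius $\lambda r$ about $z'$. Hence
$$\operatorname{Area}C(t,s)\ge\lambda^{-2}\big(c\lambda^{-2}-\pi(\lambda^2-\lambda^{-2})\big)r^2,$$
and the coefficient tends to $c$ as $\lambda\to1$.

## 3. Complements

Nothing in this section is needed for Theorem 1.

### 3.1. A one-line ending, if measure theory is allowed

The coarea formula [6, Theorem 3.1] implies that $\operatorname{Area}(M)\ge\int\mathcal H^1(f^{-1}(t))\,dt$ for every $1$-Lipschitz function $f$, where $\mathcal H^1$ is one-dimensional Hausdorff measure. By Step 1, the $1$-Lipschitz function $d(\gamma(t),\cdot)$ takes every value in $(0,w(t)]$ on $f^{-1}(t)$. So Step 2 can be replaced by
$$\operatorname{Area}(M)\ge\int_0^\pi w(t)\,dt=\frac{\pi^2}{2}.$$
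Integrating the lengths of distance circles in this way is a classical method in systolic geometry [4, 8].

### 3.2. Approximate fillings

Let $0<\delta\le1$. Suppose that $\partial M$ is a circle of length $\ell$, and that distances in $M$ between boundary points are at least $\delta$ times their distances along $\partial M$. Briggs and Wells prove that the area is then at least $\frac{\sqrt3}{16}\delta^3\ell^2$ [3, Corollary 3.4].

To recover this, put
$$f(x)=\min_{|\theta|\le\ell/2}\big(\delta|\theta|+d(\gamma(\theta),x)\big).$$
This function is $1$-Lipschitz, and the hypothesis gives $f(\gamma(\theta))=\delta|\theta|$. Repeat Section 2 with this $f$ and three changes:

- Use $\gamma(\pm t/\delta)$ in place of $\gamma(\pm t)$, for $0<t<\delta\ell/2$.
- Use $w(t)=2\min(t,\delta\ell/2-t)$. This is a lower bound for the distance between those two points, which is all the proof needs.
- Replace the two margins $2r$ in the inequalities of (1) by $(1+1/\delta)r$.

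Now $\Delta$ has area $\delta^2\ell^2/8$, so we obtain the stronger bound $\operatorname{Area}(M)\ge\frac{c}{16}\delta^2\ell^2$.

### 3.3. The discrete theorem

Lemma 2 also gives [3, Theorem 2.1], without Menger's theorem. Here $d_K$ denotes graph distance.

**Theorem 3.** *Let $0<\delta\le1$. Let $K$ be a triangulation whose boundary is the cycle $C_n$, and suppose that $d_K\ge\delta\,d_{C_n}$ on pairs of boundary vertices. Then*
$$|V(K)|\ge\delta^2\lfloor n^2/8\rfloor+\delta\lfloor n/2\rfloor .$$
*Consequently $|V(K)|\ge\frac{\delta^3}{8}(n-1)^2+\frac12(n-1)$.*

*Proof.* We may assume that $K$ is connected. Label $C_n$ by $\mathbb Z/n$, write $|u|=d_{C_n}(0,u)$, and put
$$f(v)=\min_{u\in C_n}\big(\delta|u|+d_K(u,v)\big),\qquad V_t=\{v:t\le f(v)<t+1\}.$$
Then $f(u)=\delta|u|$ on $C_n$, and $f$ changes by at most $1$ along each edge.

Fix an integer $j$ with $1\le j\le n/2$, and a real $t$ with $\delta(j-1)<t\le\delta j$. The vertex $j$ lies in $V_t$. For each integer $s$ with $1\le s\le d_K(j,-j)$, colour as in Step 1: a vertex $v$ is red if $f(v)<t$, otherwise blue if $d_K(j,v)<s$, and otherwise green.

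The only red–blue boundary edge is $\{j-1,j\}$, so some triangle has all three colours. Its green vertex has a red neighbour, so it lies in $V_t$. It also has a blue neighbour, so its distance from $j$ is exactly $s$. Thus
$$|V_t|\ge1+d_K(j,-j)\ge1+\delta\min(2j,n-2j).$$
Each vertex lies in $V_t$ for an interval of $t$ of length $1$. Therefore
$$|V(K)|=\int_{\mathbb R}|V_t|\,dt\ \ge\ \delta\sum_{j=1}^{\lfloor n/2\rfloor}\big(1+\delta\min(2j,n-2j)\big)=\delta\lfloor n/2\rfloor+\delta^2\lfloor n^2/8\rfloor .$$

For the last assertion put $N=n-1$. Since $n\ge3$, the bound just proved is at least
$$\frac{\delta^2N^2}{8}+\frac{\delta N}{2}=\frac{\delta^3N^2}{8}+\frac N2+\frac{(1-\delta)N(\delta^2N-4)}{8}.$$
This suffices if $\delta^2N\ge4$. Otherwise $\delta^3N^2/8+N/2<N<|V(K)|$. ∎
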